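\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\dl}{\frac{dt}{t}}

\title{Representation Growth of the Nottingham Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nottingham group, representation growth, conjugacy classes, Cartier operator}

\begin{document}
\begin{abstract}
We determine the representation growth of the Nottingham group over any finite field of odd characteristic $p$. The number of its continuous irreducible complex representations of dimension at most $X$ has order of magnitude $X^{2(p-1)/(p^2+1)}$. We also find the order of magnitude of the class numbers and of the largest character degrees of its congruence quotients. The exponents differ from those suggested by the graded Lie algebra. The difference comes from an obstruction to extending characters to their inertia groups, which we compute with the Cartier operator.
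\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Fq$ be a finite field of characteristic $p$. The {\it Nottingham group} $J$ consists of the continuous $\Fq$-automorphisms $g$ of $\Fq((t))$ such that
\[
g(t)=t(1+e_g),\qquad e_g\in t\Fq[[t]].
\]
Its congruence subgroups are $J_i=\{g\mid e_g\in t^i\Fq[[t]]\}$, and $|J/J_{n+1}|=q^n$. It is a finitely generated pro-$p$ group which contains every countably based pro-$p$ group (Camina~\cite{Ca}). In particular, it is not linear over any field.

For a profinite group $G$, write $R_X(G)$ for the number of isomorphism classes of continuous irreducible complex representations of dimension at most $X$. When these numbers are finite, they are encoded in the {\it representation zeta function}
\[
\zeta_G(z)=\sum_{\rho\in\mathrm{Irr}(G)}\dim(\rho)^{-z}.
\]
For infinite $G$, its {\it abscissa of convergence} is $\alpha(G)=\limsup_{X\to\infty}\log R_X(G)/\log X$.

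For compact $p$-adic analytic groups, rationality theorems for $\zeta_G$ are due to Jaikin-Zapirain~\cite{Ja2} and Stasinski-Zordan~\cite{SZ}, and abscissae have been computed by Larsen-Lubotzky~\cite{LL} and Avni-Klopsch-Onn-Voll~\cite{AKOV}. For linear groups in positive characteristic, see Garc\'ia-Rodr\'iguez~\cite{GR}, H\"as\"a-Stasinski~\cite{HaSt} and Hassain-Singla~\cite{HS}. Non-linear groups have been treated when they are built from wreath products or direct products, see Bartholdi-de la Harpe~\cite{BH}, Bartholdi~\cite{Ba} and Klopsch-Piccolo-Sp\"ath~\cite{KPS}. The Nottingham group belongs to none of these families, and the Kirillov orbit method is not available for it.

The graded Lie algebra of $J$ is the positive part of a loop algebra over the $p$-dimensional Witt algebra. For odd $p$, its structure constants alone show that $\alpha(J)\le 2/(p-1)$ and that $J/J_{n+1}$ has $O(q^{n/p})$ conjugacy classes (Remark~\ref{rem:easy}). We claim no novelty for estimates of this order. To our knowledge they go back to the work of Jaikin-Zapirain~\cite{Ja1,Ja2} on class numbers and character degrees of pro-$p$ groups. We know of no prime for which the value of $\alpha(J)$ had been found.

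For a compact open subgroup of a simple algebraic group of dimension $d$ and rank $r$, the abscissa is at least $2r/(d-r)$, see \cite[Proposition~6.6]{LL}. The Witt algebra has $d=p$ and $r=1$, so one might expect $2/(p-1)$ to be the exact value. It is not.

\begin{thm}\label{thm:main}
Let $p$ be odd. Then
\[
\alpha(J)=\frac{2(p-1)}{p^2+1}.
\]
More precisely, $R_X(J)\asymp X^{2(p-1)/(p^2+1)}$ for $X\ge1$.
\end{thm}

Here $\asymp$ means that the ratio of the two sides lies between positive constants, which may depend on $q$. For the finite quotients we obtain the following.

\begin{thm}\label{thm:quotients}
Let $p$ be odd and $G=J/J_{n+1}$. The number $\mathrm{cl}(G)$ of conjugacy classes and the largest irreducible character degree $b(G)$ satisfy, uniformly in $n$,
\[
\mathrm{cl}(G)\asymp |G|^{\frac{p-1}{p(p+1)}},\qquad b(G)\asymp |G|^{\frac{p^2+1}{2p(p+1)}}.
\]
\end{thm}

Both theorems are proved in Section~\ref{sec:abscissa}. The first few values are as follows.
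\[
\begin{array}{|c|c|c|c|c|}
\hline
p& 2/(p-1)&\alpha(J)&\text{exponent of }\mathrm{cl}(G)&\text{exponent of }b(G)\\ \hline
3&1&2/5&1/6&5/12\\
5&1/2&4/13&2/15&13/30\\
7&1/3&6/25&3/28&25/56\\ \hline
\end{array}
\]
We do not determine $\alpha(J)$ for $p=2$. Section~\ref{sec:two} shows that the formula is false there.

The main idea is taken from Hassain-Singla~\cite{HS}. For $\SL_2$ in characteristic two, the inertia group of a character of an abelian congruence subgroup can be much larger than the corresponding centralizer. They show that the character fails to extend in almost all of the additional directions, and this forces the representations above it to be large. The failure is detected by the values of the character on certain commutators. These values involve the Frobenius map, and they are controlled by the first non-square term of a power series, the {\it odd depth} of \cite{HaSt}.

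We show that $J$ has an obstruction of the same kind in every odd characteristic. The characters are now described by differential forms $\omega$, and the controlling power series is $C\omega/\omega$, where $C$ is the Cartier operator. There are no matrices to compute with, so we evaluate the commutators as residues after lifting to the Witt vectors, a device familiar from the Schmid-Witt residue formula. Commutators involving the Frobenius map also occur in Fesenko's subgroups of $J$~\cite{Fe} and in the fake Heisenberg groups of Boyarchenko-Drinfeld~\cite{BD}. The proofs below use only Clifford theory \cite[Chapter~6]{Is} and standard properties of $J$, of residues and of $C$.

\section{Basic framework and outline of ideas}\label{sec:framework}

{\bf Except in Section~\ref{sec:two}, the prime $p$ is odd.} Let $W$ be the ring of Witt vectors of $\Fq$, so that $W/pW=\Fq$, and let $Q=W[1/p]$. Divisibility and congruences in $\frac12\mathbb Z$ are understood in $\mathbb Z_p$, and $v_p$ is the $p$-adic valuation.

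Let $B$ be one of $\Fq$, $W$, $Q$. A {\it series} is an element $y$ of $B((t^{1/2}))$, and a {\it form} is an expression $y\,dt/t$. For both objects, $v$ denotes the least exponent of $t$ in $y$, with $v(0)=\infty$, and $\ell$ denotes the corresponding coefficient. The residue $\Res(y\,dt/t)$ is the constant term of $y$. A substitution $g\colon t\mapsto t(1+e_g)$ with $e_g\in tB[[t]]$ acts on series by $t^a\mapsto t^a(1+e_g)^a$, and hence on forms. Products are compositions of these automorphisms. The action commutes with $d$ and preserves $v$, $\ell$ and $\Res$. Over $\Fq$, it also commutes with the Cartier operator
\[
C\Big(\sum_a y_at^a\dl\Big)=\sum_a y_{pa}^{1/p}\,t^a\dl .
\]

The {\it depth} of $g\in J$ is $v(e_g)$, and we put $\ell(g)=\ell(e_g)$ for $g\ne1$. For $g\in J_i$, let $\ell_i(g)$ be the coefficient of $t^i$ in $e_g$. Then $\ell_i\colon J_i\to\Fq$ is a surjective homomorphism with kernel $J_{i+1}$, invariant under conjugation by $J$. Thus every open subgroup $U$ satisfies
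\begin{equation}\label{eq:index}
[J:U]=\prod_{i\ge1}\,[\Fq:\ell_i(U\cap J_i)].
\end{equation}

An irreducible representation of $J$ has {\it level} $n\ge1$ if it is trivial on $J_{n+1}$ but not on $J_n$. Fix $n$ and put
\[
\nu=\frac n2,\qquad \nu'=\nu-\frac{\nu}{p},\qquad m=\lfloor\nu\rfloor+1,\qquad N=J_m .
\]
Let $\Omega$ be the set of forms
\[
\omega=f\,\dl,\qquad f=t^{-\nu}(1+w_1t+w_2t^2+\cdots),\qquad w_r\in\Fq .
\]
We give $\Omega$ the probability measure for which the $w_r$ are independent and uniform. Write $\omega\sim\omega'$ if $v(\omega-\omega')\ge0$. There are finitely many equivalence classes, all of the same measure, and $J$ permutes them. For a non-trivial additive character $\psi$ of $\Fq$, define
\[
\chi_{\psi,\omega}(h)=\psi\Big(\Res\Big(e_hf^2\dl\Big)\Big),\qquad h\in N .
\]

\begin{lemma}\label{lem:inertia}
The group $N/J_{n+1}$ is abelian, and the following hold.
\begin{enumerate}
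\item Its characters that are non-trivial on $J_n$ are the $\chi_{\psi,\omega}$. They correspond bijectively to the pairs formed by $\psi$ and the class of $\omega$.
\item The inertia group of $\chi_{\psi,\omega}$ in $J$ is $T=\{g\mid v(g\omega-\omega)>0\}$.
\item If an element of $T$ has depth $i<\nu$, then $i\equiv\nu\pmod p$.
\end{enumerate}
\end{lemma}

This is proved in Section~\ref{sec:stabilizers}. To measure how far $\chi_{\psi,\omega}$ extends inside $T$, we attach to $\omega$ the quantities
\[
\eta=C\omega,\qquad u=\eta/\omega=\sum_{b\ge\nu'}u_bt^b\in\Fq[[t]],\qquad
\bk=v(u)-\nu',\qquad \bs=v(du)-\nu' .
\]
Thus $0\le\bk\le\bs\le\infty$ and $v(\eta)=\bk-\nu/p$, and $\nu'+\bs$ is the least exponent prime to $p$ that occurs in $u$. The parameter $\bs$ is the analogue of the odd depth. Put
\[
j_0=\max\Big\{\frac{\nu}{p},\ \frac{n-p\bs}{p+1}\Big\},\qquad A=\{h\in T\mid h\text{ has depth}>j_0\}.
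\]
Since $j_0\le n/(p+1)<\nu$, we have the hierarchy of groups
\[
J_{n+1}\subseteq N\subseteq A\trianglelefteq T\subseteq J .
\]

\begin{thm}\label{thm:extension}
The group $A$ depends only on the class of $\omega$. For each $\psi$, there are one-dimensional representations $\lambda_{\psi,\omega}$ of $A$ which extend $\chi_{\psi,\omega}$ and have the following property. As $\omega$ runs through one class, $\lambda_{\psi,\omega}$ takes exactly $[A:N]$ values, each on a set of the same measure, and $\Ind_N^A\chi_{\psi,\omega}$ is the direct sum of these values.
\end{thm}

The proof is in Section~\ref{sec:obstruction}. There we also show that few elements outside $A$ can stabilize $\lambda_{\psi,\omega}$. To state the resulting bounds, let
\[
\theta=\frac{p-1}{2p}+\frac1{p(p+1)}=\frac{p^2+1}{2p(p+1)},\qquad
\Delta=\begin{cases}\bs/p&\text{for }p\ge5,\\[2pt] \frac{13}{48}\bs+\frac18\bk&\text{for }p=3.\end{cases}
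\]

\begin{thm}\label{thm:dimension}
Let $\rho$ be an irreducible representation of $J$ of level $n$.
\begin{enumerate}
\item $\log_q\dim(\rho)\le\theta n+O(1)$.
\item If $\rho|_A$ contains $\lambda_{\psi,\omega}$ and $\bs<\infty$, then
$\log_q\dim(\rho)\ge\theta n-\Delta-O(\log(\bs+2))$.
\end{enumerate}
The implied constants depend only on $p$.
\end{thm}

This is proved in Section~\ref{sec:bounds}. Section~\ref{sec:distribution} shows that large values of $\bk$ and $\bs$ are rare enough to compensate for the loss $\Delta$. The residue computation behind Theorems~\ref{thm:extension} and~\ref{thm:dimension} is stated as Theorem~\ref{thm:pairing}. Its proof uses only Section~\ref{sec:stabilizers} and is deferred to Section~\ref{sec:proof-pairing}.

\section{Stabilizers of the characters of $N$}\label{sec:stabilizers}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:inertia}}]
We have $1+e_{gh}=(1+e_g)(1+ge_h)$ and $2m\ge n+1$. Hence $h\mapsto e_h$ identifies $N/J_{n+1}$ with the additive group $t^m\Fq[[t]]/t^{n+1}\Fq[[t]]$. The characters of this group that restrict to $\psi$ on $t^n\Fq$ are the maps $e\mapsto\psi(\Res(e\varphi\,dt/t))$, where $\varphi\in t^{-n}(1+t\Fq[[t]])$ is determined modulo $t^{1-m}$. As $p$ is odd, $\varphi=f^2$ for a unique $f\in t^{-\nu}(1+t\Fq[[t]])$. Two such series satisfy $f_1^2\equiv f_2^2$ modulo $t^{1-m}$ exactly when $v(f_1-f_2)\ge\nu-\lfloor\nu\rfloor$. Their exponents lie in $\nu+\mathbb Z$, so this means $v(f_1-f_2)\ge0$. This gives (1).

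For (2), note that $e_hf^2dt/t=(ht-t)\,\omega^2/dt$. If $t_1$ is another uniformizer and $h\in N$, then $ht_1-t_1\equiv(dt_1/dt)(ht-t)$ modulo $t^{2m+2}$. Since $v(\omega^2/dt_1)=-n-1$, the residue does not change when $t$ is replaced by $t_1$. Computing $\chi_{\psi,g\omega}$ with $t_1=gt$, we obtain $\chi_{\psi,g\omega}(ghg^{-1})=\chi_{\psi,\omega}(h)$. The inertia group is therefore $\{g\mid g\omega\sim\omega\}$. This equals $T$ because $\Res(g\omega-\omega)=0$.

Finally, for $g$ of depth $i$ and any $\omega\in\Omega$,
\begin{equation}\label{eq:first-order}
g\omega-\omega=\big((i-\nu)\ell(g)\,t^{i-\nu}+\text{higher terms}\big)\dl .
\end{equation}
This implies (3).
\end{proof}

\begin{remark}\label{rem:easy}
By (3) and \eqref{eq:index}, a representation of level $n$ has dimension at least $[J:T]\ge q^{\nu'-O(1)}$. The squares of these dimensions add up to less than $q^n$. This gives the bounds $\alpha(J)\le2/(p-1)$ and $\mathrm{cl}(J/J_{n+1})=O(q^{n/p})$ mentioned in the introduction.
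\end{remark}

For $g\in T\setminus\{1\}$ of depth $i$, define
\[
j_1(g)=\nu-p\,v(g\eta-\eta),\qquad j_2(g)=-2v(\eta)-i=\frac np-2\bk-i .
\]
Each is an integer or $-\infty$. These will be the depths of the elements whose commutators with $g$ we test. For $i\ge1$, put
\[
\Phi(i)=\min\{\,b+p^{v_p(b)}i\mid u_b\ne0\,\}.
\]

\begin{lemma}\label{lem:j1}
Let $g\in T\setminus\{1\}$ have depth $i$.
\begin{enumerate}
\item If $i>\nu/p$, then $j_1(g)\le\max\{n-p\bs-pi,\,0\}$.
\item If the minimum defining $\Phi(i)$ is attained by exactly one $b$, then
\[
\max\{j_1(g),0\}=\max\{(p+1)\nu-p\Phi(i),\,0\}\ge n-p\bs-pi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g\eta-\eta=(gu-u)\,g\omega+u\,(g\omega-\omega)$. The last summand has valuation greater than $\nu'$, and $\nu-p\nu'<0$. Therefore
\[
\max\{j_1(g),0\}=\max\{(p+1)\nu-p\,v(gu-u),\,0\}.
\]
Now $v(gt^b-t^b)=b+p^{v_p(b)}i$ for $b\ge1$. So $v(gu-u)\ge\Phi(i)$, with equality in the situation of (2). Separating the exponents prime to $p$ from the others gives
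\[
\nu'+\min\{\bs+i,\ pi\}\le\Phi(i)\le\nu'+\bs+i .
\]
Both claims follow, since $(p+1)\nu-p\nu'=n$, and $n-p^2i<0$ when $i>\nu/p$.
\end{proof}

We next lift to characteristic zero. Let $\tilde\omega=\sum_ax_at^a\,dt/t$ be obtained from $\omega$ by taking Teichm\"uller representatives of the coefficients. For a substitution $g$ over $W$, define a series over $Q$ by
\begin{equation}\label{eq:delta}
\delta_g=\sum_ax_at^a\sum_{r\ge1}\frac1r\binom{a-1}{r-1}e_g^{\,r}.
\end{equation}
The summand indexed by $a$ is $x_a(gt^a-t^a)/a$ for $a\neq0$, and $x_0\log(1+e_g)$ for $a=0$. Consequently
\begin{equation}\label{eq:cocycle}
\delta_{gh}=\delta_g+g\delta_h,\qquad d\delta_g=g\tilde\omega-\tilde\omega .
\end{equation}
For $g\in J$, we lift $e_g$ by Teichm\"uller representatives too, and write $\delta_g=\sum_ac_a(g)t^a$.

\begin{lemma}\label{lem:coefficients}
Let $g\in J\setminus\{1\}$ have depth $i$.
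\begin{enumerate}
\item $v(\delta_g)=i-\nu$, and $c_{i-\nu}(g)\in W$ reduces to $\ell(g)$.
\item $a\,c_a(g)$ lies in $W$ and reduces to the coefficient of $t^a\,dt/t$ in $g\omega-\omega$. In particular, $a\,c_a(g)\in pW$ for $g\in T$ and $a<0$.
\item $c_a(g)\in W$ for $a<p(i+v(\eta))$. If $\eta\neq0$ and $a=p(i+v(\eta))$, then $p\,c_a(g)$ lies in $W$ and reduces to $(\ell(g)\ell(\eta))^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from \eqref{eq:delta} and \eqref{eq:cocycle}. For (3), the summands of \eqref{eq:delta} with $p\nmid a$ are integral. A non-zero summand with $p\mid a$ has $a\ge p\,v(\eta)$, by the choice of $\tilde\omega$. Its terms with $r<p$ are integral, and its terms with $r\ge p$ have valuation at least $a+ri$. So the first denominator comes from $a=p\,v(\eta)$ and $r=p$ alone. For this term, $x_a$ reduces to $\ell(\eta)^p$ and $\binom{a-1}{p-1}\equiv1\pmod p$.
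\end{proof}

\begin{lemma}\label{lem:elements}
\begin{enumerate}
\item Let $j$ be an integer with $\nu/p<j<\nu$ and $j\equiv\nu\pmod p$. Every element of $\Fq^\times$ equals $\ell(h)$ for some $h\in T$ of depth $j$.
\item Let $g\in T\setminus\{1\}$ and $j\in\{j_1(g),j_2(g)\}$. If $j>\nu/p$, then $j$ satisfies the hypotheses of {\rm(1)}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take any $h\in J$ of depth $j$ with the required $\ell(h)$, and write $v(h\omega-\omega)=r-\nu$. Then $r>j$ by \eqref{eq:first-order}. If $r\ge\nu$, then $h\in T$. Suppose $r<\nu$. Since $j+v(\eta)>0$, Lemma~\ref{lem:coefficients}(3) gives $c_{r-\nu}(h)\in W$, and Lemma~\ref{lem:coefficients}(2) then gives $p\nmid r-\nu$. Applying \eqref{eq:first-order} to $h\omega$, we find $g$ of depth $r$ with $v(gh\omega-\omega)>r-\nu$. The element $gh$ still has depth $j$, and $\ell(gh)=\ell(h)$. After finitely many such corrections we reach $T$.

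For (2), the form $g\eta-\eta=C(g\omega-\omega)$ has positive valuation, which settles the case $j=j_1(g)$. Let $j=j_2(g)$, and let $i$ be the depth of $g$. Then $a=p(i+v(\eta))=-p(j+v(\eta))$ is negative. By Lemma~\ref{lem:coefficients}, $p\,c_a(g)$ is a unit and $a\,c_a(g)\in pW$. Hence
\begin{equation}\label{eq:divisible}
p\mid i+v(\eta).
\end{equation}
Also $i<-v(\eta)\le\nu/p$, so $i\equiv\nu$ by Lemma~\ref{lem:inertia}(3). Thus $j=i-2(i+v(\eta))\equiv\nu\pmod p$, and $j<n/p<\nu$.
\end{proof}

\section{Distribution of the parameters $\bk$ and $\bs$}\label{sec:distribution}

\begin{lemma}\label{lem:measure}
Almost every $\omega\in\Omega$ has $\bs<\infty$. The set of $\omega$ with prescribed finite values of $\bk$ and $\bs$ has measure at most
\[
q^{-(1-1/p)\bs-\bk/p+O(1)} .
\]
\end{lemma}

\begin{proof}
Put $w_0=1$, and $r(b)=p(b-\nu')$ for integers $b\ge\nu'$. By the formula for $C$,
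\[
u=\Big(\sum_{b\ge\nu'}w_{r(b)}^{1/p}\,t^b\Big)\Big(\sum_{r\ge0}w_rt^r\Big)^{-1}.
\]
For $b>\nu'$ we have $b-\nu'<r(b)$. So $u_b$ is the sum of $w_{r(b)}^{1/p}$ and a function of the $w_r$ with $r<r(b)$. It follows that the $u_b$ with $b>\nu'$ are independent and uniform, which gives the first claim. Prescribing $\bk$ and $\bs$ forces $u_b=0$ for all $b<\nu'+\bk$, and for all $b<\nu'+\bs$ prime to $p$. These are $\bk+(1-1/p)(\bs-\bk)+O(1)$ independent conditions.
\end{proof}

\section{The obstruction to extension: Results}\label{sec:obstruction}

For $g\in J$, define
\[
F_\omega(g)=\Res(\delta_g\,\tilde\omega)\in Q/pW .
\]
This may be computed with any lift of $g$ to $W$. Indeed, if a substitution $h$ over $W$ reduces to the identity, then $\delta_h$ has coefficients in $pW$ by \eqref{eq:delta}, because $p^r/r\in p\mathbb Z_p$. The same is then true of $\delta_{gh}-\delta_g=g\delta_h$.

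By \eqref{eq:cocycle} and the invariance of residues,
\[
\Res(g\delta_h\cdot\tilde\omega)=\Res(\delta_h\cdot g^{-1}\tilde\omega)=\Res(\delta_h\,\tilde\omega)+\Res(\delta_h\,d\delta_{g^{-1}}).
\]
Therefore
\begin{equation}\label{eq:defect}
F_\omega(gh)=F_\omega(g)+F_\omega(h)+\langle h,g^{-1}\rangle,\qquad\text{where }\ \langle h,g\rangle=\Res(\delta_h\,d\delta_g)\in Q/pW .
\end{equation}
This identity shows that $\langle h,g\rangle$ is also independent of the lifts. Exact forms have residue zero, so $\langle h,g\rangle=-\langle g,h\rangle$. In the next statement we regard $\Fq=W/pW$ as a subgroup of $Q/pW$.

\begin{thm}\label{thm:pairing}
Let $g,h\in T\setminus\{1\}$ have depths $i$ and $j$, where $j>\nu/p$ and $i+pj>n-p\bs$.
\begin{enumerate}
\item If $j>j_1(g)$ and $j>j_2(g)$, then $\langle h,g\rangle=0$.
\item If $j=j_1(g)>j_2(g)$, then $\langle h,g\rangle=\ell(h)\,\ell(g\eta-\eta)^p$.
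\item If $j=j_2(g)>j_1(g)$, then $\langle h,g\rangle=\dfrac{i+v(\eta)}{p}\,\big(\ell(g)\ell(h)\ell(\eta)^2\big)^p$.
\end{enumerate}
\end{thm}

The fraction in (3) lies in $\mathbb Z_p$ by \eqref{eq:divisible}. The theorem is proved in Section~\ref{sec:proof-pairing}. Part (1) produces the extensions to $A$, and parts (2) and (3) obstruct further extension.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:extension}}]
The group $T$ depends only on the class of $\omega$. If $\omega'\sim\omega$, then
\[
\frac{C\omega'}{\omega'}-u=\frac{C(\omega'-\omega)-u\,(\omega'-\omega)}{\omega'}
\]
has valuation at least $\nu$. So $\min\{\bs,\nu/p\}$ depends only on the class. The same holds for $j_0$ and $A$, because $j_0=\nu/p$ whenever $\bs\ge(p-1)\nu/p^2$.

Let $g,h\in A\setminus\{1\}$ have depths $i$ and $j$. Both depths exceed $\nu/p$, and both $i+pj$ and $j+pi$ exceed $n-p\bs$. Hence $j>j_2(g)$, and $j>j_1(g)$ by Lemma~\ref{lem:j1}(1). Theorem~\ref{thm:pairing}(1) and \eqref{eq:defect} show that $F_\omega$ is a homomorphism on $A$. Fix an extension $\Psi$ of $\psi$ to a character of $Q/pW$, and put
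\[
\lambda_{\psi,\omega}=\Psi\circ F_\omega|_A .
\]
For $h\in N$, the terms of $\delta_h$ with $r\ge2$ have valuation greater than $\nu$ and do not contribute to $F_\omega(h)$. The terms with $r=1$ give $F_\omega(h)=\Res(e_hf^2dt/t)$. Thus $\lambda_{\psi,\omega}$ extends $\chi_{\psi,\omega}$.

Now let $j$ be an integer with $j_0<j\le\nu$. Suppose that
\[
\omega'-\omega=(\gamma\,t^{\nu-j}+\text{higher terms})\,\dl,\qquad\gamma\in\Fq ,
\]
where $\gamma=0$ is allowed. Let $h\in J_j$, and let $\delta'_h$ be defined by $\omega'$. Then $v(\delta_h)\ge j-\nu$ and $v(\delta'_h-\delta_h)\ge\nu$, and the coefficients at these exponents reduce to $\ell_j(h)$ and $\gamma\ell_j(h)$. Hence
\[
F_{\omega'}(h)-F_\omega(h)=\Res\big(\delta_h(\tilde\omega'-\tilde\omega)\big)+\Res\big((\delta'_h-\delta_h)\tilde\omega'\big)=2\gamma\,\ell_j(h).
\]
So the restriction of $\lambda_{\psi,\omega}$ to $A\cap J_j$ depends only on the coefficients of $\omega$ at exponents up to $\nu-j$. Varying the last of these multiplies the restriction by each character of $(A\cap J_j)/(A\cap J_{j+1})$ equally often. By descending induction on $j$, starting from $A\cap J_m=N$, the restriction to $A\cap J_j$ is equidistributed over $[A\cap J_j:N]$ values on each class.

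We obtain $[A:N]$ distinct extensions to $A$. Each occurs in $\Ind_N^A\chi_{\psi,\omega}$, which has dimension $[A:N]$ and is therefore their direct sum.
\end{proof}

Let $H$ be the stabilizer of $\lambda_{\psi,\omega}$ in $T$. It contains $A$.

\begin{proposition}\label{prop:obstruction}
Let $g\in H$ have depth $i\le j_0$, and put $j=\max\{j_1(g),j_2(g)\}$. Suppose that $j>j_0$, that $i+pj>n-p\bs$, and that $j_1(g)\ne j_2(g)$. Then $j=j_2(g)$ and $p^2\mid i+v(\eta)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:elements}, there are elements $h\in A$ of depth $j$ with arbitrary $\ell(h)\in\Fq^\times$. Put $h'=ghg^{-1}$. Applying \eqref{eq:defect} to both sides of $gh=h'g$ gives
\[
F_\omega(h')-F_\omega(h)=\langle h,g^{-1}\rangle+\langle h'^{-1},g\rangle .
\]
Replacing $g$ by $g^{-1}$ preserves $i$, $j_1(g)$ and $j_2(g)$, and changes the signs of $\ell(g)$ and $\ell(g\eta-\eta)$. The element $h'^{-1}$ has depth $j$, and $\ell(h'^{-1})=-\ell(h)$. So Theorem~\ref{thm:pairing}(2) or (3) applies to both terms, and
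\begin{equation}\label{eq:commutator}
F_\omega(ghg^{-1})-F_\omega(h)=-2\langle h,g\rangle .
\end{equation}
If the conclusion fails, the right side is $c\,\ell(h)$ or $c\,\ell(h)^p$ for a fixed $c\in\Fq^\times$. It then takes every value in $\Fq^\times$, including one outside $\ker\psi$. This contradicts $g\in H$.
\end{proof}

\section{Representation growth of $J$}

\subsection{Bounds on the dimensions of representations}\label{sec:bounds}

\begin{lemma}\label{lem:depths}
Assume $\bs<\infty$. Let $I$ be the set of integers $i\le n/(p+1)$ that are depths of elements of $H$. Then $|I|\le\Delta+O(\log(\bs+2))$.
\end{lemma}

\begin{proof}
All members of $I$ are congruent to $\nu$ modulo $p$, by Lemma~\ref{lem:inertia}(3). Call an integer $i\ge1$ {\it exceptional} if the minimum defining $\Phi(i)$ is attained more than once, or if
\begin{equation}\label{eq:tie}
(p+1)\nu-p\Phi(i)=-2v(\eta)-i .
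\end{equation}
If $b$ attains the minimum at some real $i\ge1$, then $\nu'+p^{v_p(b)}i\le\nu'+\bs+i$, and so $p^{v_p(b)}\le\bs+1$. The concave piecewise linear function $\Phi$ therefore has $O(\log(\bs+2))$ corners on $(1,\infty)$. Two exponents attaining the minimum at the same $i$ give different slopes, so such an $i$ is $1$ or a corner. Equation \eqref{eq:tie} has at most one solution, since $p\Phi(i)-i$ is strictly increasing. Thus there are $O(\log(\bs+2))$ exceptional integers.

Let $g\in H$ have non-exceptional depth $i\le j_0$, and put $j=\max\{j_1(g),j_2(g)\}$. We claim that
\begin{itemize}
\item[(a)] $n-p\bs-pi\le\max\{j_0,j_2(g)\}$;
\item[(b)] if $j_2(g)>j_0$, then $p^2\mid i+v(\eta)$.
\end{itemize}
If $j\le j_0$, then (a) follows from Lemma~\ref{lem:j1}(2) and (b) is vacuous. Let $j>j_0$. The same lemma gives $j\ge n-p\bs-pi$, and as $j>i$ we get $i+pj>pi+j\ge n-p\bs$. It also shows that $j_1(g)=j_2(g)$ would imply \eqref{eq:tie}. So Proposition~\ref{prop:obstruction} applies and gives (a) and (b).

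Put $\sigma=\max\{\bs-(p-1)\nu/p^2,\,0\}$, so that
\begin{equation}\label{eq:sigma}
(p+1)j_0=n-p(\bs-\sigma).
\end{equation}
Write $i=j_0-x$ with $x\ge0$. Then $n-p\bs-pi=j_0+p(x-\sigma)$. Moreover $j_2(g)\le j_0+x-2\bk$, with equality when $\sigma>0$, since then $j_0=\nu/p$. Hence (a) implies
\[
p(x-\sigma)\le\max\{0,\ x-2\bk\}.
\]
We count the possible $i$ in two cases.

\smallskip\noindent
{\bf (Case 1, $\sigma\le2\bk$):} Here $x\le\sigma$, which leaves at most $\sigma/p+1$ values.

\smallskip\noindent
{\bf (Case 2, $\sigma>2\bk$):} Here $x\le(p\sigma-2\bk)/(p-1)$. By (b), the values of $i$ with $x>2\bk$ lie in a single residue class modulo $p^2$. This leaves at most
\[
\frac{2\bk}{p}+\frac1{p^2}\cdot\frac{p(\sigma-2\bk)}{p-1}+2=\frac{\sigma+2(p-2)\bk}{p(p-1)}+2
\]
values.

\smallskip
In each case the fraction obtained is the smaller of the two. By \eqref{eq:sigma}, at most $(\bs-\sigma)/(p+1)+1$ members of $I$ exceed $j_0$. Altogether,
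\[
|I|\le\frac{\bs-\sigma}{p+1}+\min\Big\{\frac\sigma p,\ \frac{\sigma+2(p-2)\bk}{p(p-1)}\Big\}+O(\log(\bs+2)).
\]
The first two terms add up to at most $\bs/p$, which is the claim for $p\ge5$. For $p=3$, the minimum is at most the weighted mean
\[
\frac58\cdot\frac\sigma3+\frac38\cdot\frac{\sigma+2\bk}{6}=\frac{13}{48}\sigma+\frac{\bk}8 ,
\]
and the first term is at most $\frac{13}{48}(\bs-\sigma)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:dimension}}]
By Lemma~\ref{lem:inertia}(1), $\rho|_N$ contains some $\chi_{\psi,\omega}$. By Theorem~\ref{thm:extension} and Frobenius reciprocity, $\rho|_A$ has a one-dimensional constituent. Hence $\dim(\rho)\le[J:A]$. In \eqref{eq:index} for $U=A$, the factors with $i>\nu$ equal $1$. So do those with $j_0<i<\nu$ and $i\equiv\nu\pmod p$, by Lemma~\ref{lem:elements}(1). Therefore
\[
\log_q[J:A]\le\nu'+j_0/p+O(1)\le\theta n+O(1).
\]
This proves (1).

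In (2), the $\chi_{\psi,\omega}$-isotypic component of $\rho|_N$ is stable under $T$. It contains all the $T$-conjugates of $\lambda_{\psi,\omega}$, so its dimension is at least $[T:H]$. Clifford theory gives $\dim(\rho)\ge[J:H]$. No element of $H$ has depth $i<\nu$ with $i\not\equiv\nu\pmod p$. Among the $i\le n/(p+1)$ with $i\equiv\nu\pmod p$, only the members of $I$ occur as depths. So \eqref{eq:index} yields
\[
\log_q[J:H]\ge\nu'+\frac{n}{p(p+1)}-|I|-O(1)=\theta n-|I|-O(1).
\]
Now apply Lemma~\ref{lem:depths}.
\end{proof}

\subsection{The abscissa of convergence of $\zeta_J(z)$}\label{sec:abscissa}

Let $\zeta_n(z)$ be the sum of $\dim(\rho)^{-z}$ over the irreducible representations of level $n$, so that $\zeta_J(z)=1+\sum_{n\ge1}\zeta_n(z)$. Put
\[
\alpha=\frac1\theta-2=\frac{2(p-1)}{p^2+1}.
\]
Note that $0<\alpha\le 2/5<6/13$.

\begin{proposition}\label{prop:level}
For fixed $z$ with $0\le z<6/13$, we have $\zeta_n(z)\asymp q^{\theta(\alpha-z)n}$ uniformly in $n$.
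\end{proposition}

\begin{proof}
Observe that $\theta(\alpha-z)=1-(2+z)\theta$. The squares of the dimensions at level $n$ add up to $q^n-q^{n-1}$. Writing $\dim(\rho)^{-z}=\dim(\rho)^2\dim(\rho)^{-2-z}$ and using Theorem~\ref{thm:dimension}(1), we get the lower bound.

For the upper bound, let $\chi$ run through the characters in Lemma~\ref{lem:inertia}(1), and let $\lambda$ run through the extensions of $\chi$ to the corresponding group $A$. Let $[\rho:\lambda]$ be the multiplicity of $\lambda$ in $\rho|_A$, and let $d_\lambda$ be the least dimension of an irreducible $\rho$ with $[\rho:\lambda]\neq0$. By Theorem~\ref{thm:extension} and Frobenius reciprocity,
\[
\sum_{\chi,\lambda}[\rho:\lambda]=\dim(\rho)\quad\text{for $\rho$ of level $n$},\qquad
\sum_\rho[\rho:\lambda]\dim(\rho)=[J:A].
\]
It follows that
\[
\zeta_n(z)=\sum_{\chi,\lambda}\sum_\rho[\rho:\lambda]\dim(\rho)^{-1-z}
\le[J:N]\sum_\chi\frac1{[A:N]}\sum_\lambda d_\lambda^{-2-z}.
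\]
By Theorem~\ref{thm:extension}, the inner mean is a mean over a class in $\Omega$. The classes have equal measure, and there are fewer than $[N:J_{n+1}]$ characters $\chi$. So Theorem~\ref{thm:dimension}(2) gives
\[
\zeta_n(z)\le q^{n-(2+z)\theta n}\int_\Omega q^{(2+z)\Delta+O(\log(\bs+2))}.
\]
By Lemma~\ref{lem:measure}, the integral is at most
\[
\sum_{\bk,\bs}q^{(2+z)\Delta-(1-1/p)\bs-\bk/p+O(\log(\bs+2))},
\]
where $\bk$ and $\bs$ run through the non-negative elements of $-\nu'+\mathbb Z$. We have $2+z<32/13$. For $p\ge5$ this implies $(2+z)/p<1-1/p$. For $p=3$ it implies $\frac{13}{48}(2+z)<\frac23$ and $\frac18(2+z)<\frac13$. In both cases $\bk$ and $\bs$ have negative coefficients in the exponent, and the sum is bounded independently of $n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:quotients}}]
Proposition~\ref{prop:level} with $z=0$ gives
\[
\mathrm{cl}(G)=1+\sum_{r=1}^n\zeta_r(0)\asymp q^{\theta\alpha n},\qquad \theta\alpha=1-2\theta=\frac{p-1}{p(p+1)} .
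\]
Theorem~\ref{thm:dimension}(1) and the inequality $b(G)^2\ge|G|/\mathrm{cl}(G)$ now give $b(G)\asymp q^{\theta n}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $n_0=\lfloor\theta^{-1}\log_qX\rfloor$. By Theorem~\ref{thm:dimension}(1), there is a constant $c$ such that every irreducible representation of level at most $n_0-c$ has dimension at most $X$. For large $X$, their number is $\asymp X^\alpha$ by Theorem~\ref{thm:quotients}. This is the lower bound.

The levels up to $n_0$ likewise contribute $O(X^\alpha)$ to $R_X(J)$. Fix $z$ with $\alpha<z<6/13$. By Proposition~\ref{prop:level}, the remaining levels contribute at most
\[
X^z\sum_{n>n_0}\zeta_n(z)=O\big(X^zq^{\theta(\alpha-z)n_0}\big)=O(X^\alpha).
\]
Hence $R_X(J)\asymp X^\alpha$, and in particular $\alpha(J)=\alpha$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pairing}}\label{sec:proof-pairing}

By definition,
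\[
\langle h,g\rangle=\sum_{a\neq0}a\,c_a(g)\,c_{-a}(h)\pmod{pW},
\]
and the sum is finite. We divide it into three parts, using Lemma~\ref{lem:coefficients} throughout. Note that $j+v(\eta)>0$, because $j>\nu/p$.

\smallskip\noindent
{\bf (Part 1, $a>0$):} Both $a\,c_a(g)$ and $c_{-a}(h)$ lie in $W$. Since $h\in T$, we have $a\,c_{-a}(h)\in pW$, so $c_{-a}(h)\in pW$ unless $p\mid a$. Also $c_{-a}(h)=0$ for $a>\nu-j$. For $p\mid a$, the reduction of $a\,c_a(g)$ is the $p$-th power of the coefficient of $t^{a/p}\,dt/t$ in $C(g\omega-\omega)=g\eta-\eta$. A term can therefore be non-zero modulo $pW$ only if
\[
\nu-j_1(g)=p\,v(g\eta-\eta)\le a\le\nu-j .
\]
If $j>j_1(g)$, this part vanishes. If $j=j_1(g)$, only the term $a=\nu-j>0$ survives, and it reduces to $\ell(h)\,\ell(g\eta-\eta)^p$.

\smallskip\noindent
{\bf (Part 2, $a<0$ and $c_a(g)\in W$):} Now $c_a(g)$ and $a\,c_{-a}(h)$ lie in $W$. The argument of Part~1, with $g$ and $h$ interchanged, shows that a term can be non-zero modulo $pW$ only if
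\[
\nu-j_1(h)\le-a\le\nu-i .
\]
But Lemma~\ref{lem:j1}(1) and the hypotheses give $j_1(h)\le\max\{n-p\bs-pj,\,0\}<i$. So this part always vanishes.

\smallskip\noindent
{\bf (Part 3, $a<0$ and $c_a(g)\notin W$):} Since $g\in T$, we have $a\,c_a(g)\in pW$. A term is therefore zero modulo $pW$ unless $c_{-a}(h)\notin W$ as well. The two non-integrality conditions force
\[
p(i+v(\eta))\le a\le-p(j+v(\eta)).
\]
If $j>j_2(g)$, there is no such $a$. If $j=j_2(g)$, the two ends coincide and are negative. For this single value of $a$, the elements $p\,c_a(g)$ and $p\,c_{-a}(h)$ are units, with reductions $(\ell(g)\ell(\eta))^p$ and $(\ell(h)\ell(\eta))^p$. In view of \eqref{eq:divisible}, the term equals
\[
\frac{a}{p^2}\,\big(p\,c_a(g)\big)\big(p\,c_{-a}(h)\big)\equiv\frac{i+v(\eta)}{p}\,\big(\ell(g)\ell(h)\ell(\eta)^2\big)^p\pmod{pW}.
\]

Adding the three parts gives (1), (2) and (3). \qed

\section{Examples}

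\subsection{An explicit commutator}
Suppose that $p\mid n$ and $p^2\nmid n$, and take $\omega=t^{-\nu}dt/t$. Then $\eta=t^{-\nu/p}dt/t$ and $\bk=\bs=0$. Let $i$ and $j$ be multiples of $p$ with $\nu/p<i<j$ and $pi+j=n$. For $x,y\in\Fq^\times$, the elements
\[
g(t)=t(1+xt^i),\qquad h(t)=t(1+yt^j)
\]
lie in $T$. They are of the type studied by Fesenko~\cite{Fe}. The vector fields $t^{i+1}\frac{d}{dt}$ and $t^{j+1}\frac{d}{dt}$ commute, but direct substitution gives
\[
gh(t)-hg(t)=\frac np\,x^py\,t^{n+1}+\text{higher terms}.
\]
So $\chi_{\psi,\omega}(ghg^{-1}h^{-1})=\psi(\frac np\,x^py)$. This agrees with \eqref{eq:commutator} and Theorem~\ref{thm:pairing}(2), since $j_1(g)=j$ and $\ell(g\eta-\eta)=-\frac\nu p\,x$. The condition $i<j$ means $i<n/(p+1)$, which explains the denominator $p+1$ in Theorem~\ref{thm:quotients}.

\subsection{The case $p=2$}\label{sec:two}
Let $p=2$ and $r\ge1$. For $h\in J_r$, the derivative $\dot h=d(ht)/dt$ is the sum of the terms of $1+e_h$ with even exponent. Hence $g\dot h\equiv\dot h$ modulo $t^{3r}$ for all $g\in J_r$. By the chain rule, $h\mapsto\dot h\bmod t^{3r}$ is a homomorphism on $J_r$. So is $h\mapsto e_h\bmod t^{2r}$. Together they give an abelian quotient of $J_r$ of order at least $q^{r+(r-1)/2}$.

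Each character of this quotient lies under an irreducible representation of $J$ of dimension at most $[J:J_r]=q^{r-1}$, and such a representation lies over at most $q^{r-1}$ of these characters. Therefore $R_{q^{r-1}}(J)\ge q^{r/2}$, and $\alpha(J)\ge1/2$. The formula of Theorem~\ref{thm:main} would give $2/5$, so the hypothesis that $p$ is odd cannot be removed.

\begin{thebibliography}{99}

\bibitem{AKOV} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, {\it Representation zeta functions of compact $p$-adic analytic groups and arithmetic groups}, Duke Math. J. 162 (2013).

\bibitem{Ba} L.~Bartholdi, {\it Representation zeta functions of self-similar branched groups}, Groups Geom. Dyn. 11 (2017), 29--56.

\bibitem{BH} L.~Bartholdi and P.~de la Harpe, {\it Representation zeta functions of wreath products with finite groups}, Groups Geom. Dyn. 4 (2010), 209--249.

\bibitem{BD} M.~Boyarchenko and V.~Drinfeld, {\it A motivated introduction to character sheaves and the orbit method for unipotent groups in positive characteristic}, arXiv:math/0609769.

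\bibitem{Ca} R.~Camina, {\it Subgroups of the Nottingham group}, J. Algebra 196 (1997), 101--113.

\bibitem{Fe} I.~Fesenko, {\it On just infinite pro-$p$-groups and arithmetically profinite extensions of local fields}, J. Reine Angew. Math. 517 (1999).

\bibitem{GR} J.~Garc\'ia-Rodr\'iguez, {\it Representation growth}, Ph.D. thesis, Universidad Aut\'onoma de Madrid, 2016, arXiv:1612.06178.

\bibitem{HaSt} J.~H\"as\"a and A.~Stasinski, {\it Representation growth of compact linear groups}, arXiv:1710.09112.

\bibitem{HS} M.~Hassain and P.~Singla, {\it Representation growth of compact special linear groups of degree two}, arXiv:1807.06570.

\bibitem{Is} I.~M.~Isaacs, {\it Character theory of finite groups}, AMS Chelsea Publishing, 2006.

\bibitem{Ja1} A.~Jaikin-Zapirain, {\it On the number of conjugacy classes in finite $p$-groups}, J. London Math. Soc. (2) 68 (2003).

\bibitem{Ja2} A.~Jaikin-Zapirain, {\it Zeta function of representations of compact $p$-adic analytic groups}, J. Amer. Math. Soc. 19 (2006).

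\bibitem{KPS} B.~Klopsch, M.~Piccolo and B.~Sp\"ath, {\it Representation growth of quasi-semisimple profinite groups}, arXiv:2604.21720.

\bibitem{LL} M.~Larsen and A.~Lubotzky, {\it Representation growth of linear groups}, J. Eur. Math. Soc. 10 (2008), 351--390.

\bibitem{SZ} A.~Stasinski and M.~Zordan, {\it Rationality of representation zeta functions of compact $p$-adic analytic groups}, Amer. J. Math.

\end{thebibliography}
\end{document}
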